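\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\fp{{{\bf F}_p}}
\newcommand\lk{{LK_d(MOD_p)}}
\newcommand\rpc{{Res(PC_e)}}
\newcommand\rlin{{Res(\oplus_p)}}
\newcommand\nz[1]{\langle #1 \rangle}
\newcommand\one{{\bf 1}}
\newcommand\qed{\begin{flushright} {\bf q.e.d.} \end{flushright} }
\newcommand\prf{\noindent {\bf Proof :}  }

\begin{document}

\title{A collapse of $AC^0[p]$ Frege systems to resolution over polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that constant depth Frege systems with a connective counting modulo
a prime $p$ are quasi-polynomially equivalent to resolution over polynomial
equations of polylogarithmic degree over $\fp$. If short conjunctions are
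given names, linear equations suffice. We also show that lower bounds for
these Frege systems are equivalent to the existence of approximately additive
measures on small families of low degree polynomials.
\end{abstract}

Ajtai \cite{Ajt} proved the first super-polynomial lower bound for constant
depth Frege systems, and it was improved to an exponential one in
\cite{KPW,PBI}. The systems with a connective counting modulo a prime $p$,
the $AC^0[p]$ Frege systems, resisted for more than thirty years, although the
corresponding circuits were understood by Razborov \cite{Raz} and Smolensky
\cite{Smo}. Work on them went in two directions.

One direction looked for a normal form. Buss et al.\ \cite{BIKPRS} translated
the proofs into Nullstellensatz refutations with several levels of extension
axioms. Buss, Ko{\l}odziejczyk and Zdanowski \cite{BKZ} showed that, at a
quasi-polynomial cost, one can work with cedents of depth three formulas:
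a Boolean connective applied to counting connectives applied to short
conjunctions. Kraj\'{\i}\v{c}ek \cite{Kra15} reduced lower bounds to the
existence of non-adaptive strategies for a player, Bob, who assigns values to
low degree polynomials (see \cite{Kra23,Kra26} for later variants). His
reduction goes one way, and he asked for a version with adaptive strategies.

The other direction studied what appeared to be small fragments. These are
resolution over linear equations $\rlin$ of Raz and Tzameret \cite{RT} and
Itsykson and Sokolov \cite{IS}, and resolution over degree $e$ equations
$\rpc$ of Kraj\'{\i}\v{c}ek \cite{Kra18} and Khaniki \cite{Kha}. Braun
\cite{Bra} recently proved an exponential lower bound for $Res(\oplus_2)$.
Pang \cite{Pan} developed the argument into a rank method for $\rpc$, and
Conneryd \cite{Con} applied this to random formulas of logarithmic width. The
preprint \cite{Tse} uses ranks to obtain exponential lower bounds in every
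constant depth, for variants of Tseitin formulas.

\bigskip

In this paper we show that the fragments already have the full strength of
$AC^0[p]$ Frege systems, and we determine what a lower bound amounts to.
\begin{itemize}
\item A depth $d$, size $s$ refutation of a CNF can be transformed into a
$\rpc$ refutation with $e = (O(\log s))^{d+3}$ and of size
$2^{(O(\log s))^{d+4}}$ (Theorem \ref{collapse}). This removes the top Boolean
layer from the normal form of \cite{BKZ}. If a variable is added for each
short conjunction, the same holds for $\rlin$ (Corollary \ref{linear}).

\item A narrow CNF has no quasi-polynomial size $AC^0[p]$ Frege refutation
{\em if and only if} every small family of low degree $0$-$1$ valued
polynomials carries an approximately additive measure under which no clause is
violated (Theorem \ref{main}). Such a measure describes a randomized adaptive
Bob. So this is the adaptive reduction asked for in \cite{Kra15}, together
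with its converse.
\end{itemize}
We also show that the non-adaptive hypothesis in the main theorem of
\cite{Kra15} cannot be met (Proposition \ref{simple}). We do not prove a lower
bound for any new formula. In particular, the hardness of random $3$-CNFs and
of formulas expressing circuit lower bounds is left open.

Several ingredients come from earlier work. Using the weak pigeonhole
principle to justify the probabilistic elimination of disjunctions is the idea
of \cite{BKZ}, and our proof of that principle is the one of Paris, Wilkie and
Woods \cite{PWW} as refined by Maciel, Pitassi and Woods \cite{MPW}. The
search in a proof follows Pudl\'ak and Buss \cite{PB} and \cite{Kra15}. The
hybrid argument that encodes the roots of a polynomial is due to Atserias and
Tzameret \cite{AT}. The point we add is that the errors of the approximation
can be arranged into a matrix of {\em low degree polynomials} with disjoint
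entries in each column. The pigeonhole argument can then be carried out by
multiplying such matrices.

Section \ref{1} defines the proof systems and Section \ref{2} treats the weak
pigeonhole principle. Sections \ref{3} - \ref{5} prove the collapse. Section
\ref{6} gives the characterization by measures.

\section{Proof systems and events}
\label{1}

The prime $p$ is fixed, and implicit constants depend only on $p$. Logarithms
are binary. Throughout, $F$ is a non-empty CNF in variables
$x_1, \dots, x_n$, with $n \geq 2$.

We use the sequent calculus $LK(MOD_p)$ of \cite[Sec.1]{Kra15}. Its
connectives are $\neg$ and the unbounded arity $\bigvee$ and $MOD_{p,i}$. It
has the structural rules, cut, and the left and right rules for $\neg$ and
$\bigvee$. Its initial sequents are $\varphi \rightarrow \varphi$ and
$\rightarrow A$ for the {\bf $MOD_p$-axioms} $A$. These are
$MOD_{p,0}(\emptyset)$, $\neg MOD_{p,i}(\emptyset)$ for $i \neq 0$, and
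$$
MOD_{p,i}(\Gamma,\varphi) \equiv
[(MOD_{p,i}(\Gamma) \wedge \neg\varphi) \vee
(MOD_{p,i-1}(\Gamma) \wedge \varphi)]\ ,
$$
with $\wedge$ and $\equiv$ expressed by $\neg$ and $\bigvee$. A refutation of
$F$ is a dag-like derivation of the empty sequent that may also use the
sequents $\rightarrow C$ for $C \in F$, each clause being written with one
$\bigvee$.

The depth of a formula is the largest number of connectives $\bigvee$ and
$MOD_{p,i}$ on a branch, and $\lk$ allows only formulas of depth at most $d$,
where $d \geq 1$. The size $s$ of a refutation is its number of symbols. We
assume that $s \geq n$ and that only the variables of $F$ occur; any others
can be replaced by $x_1$.

\medskip

Polynomials are taken over $\fp$ modulo all $x_i^2 - x_i$. They are therefore
multilinear, and we identify them with functions on $\{0,1\}^n$. A line of
$\rpc$ is a set of equations of degree at most $e$, read as their disjunction.
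The initial lines are $0=0$, the lines $(x_i = 0) \vee (x_i = 1)$, and the
clauses of $F$, with the literals written as $x_i = 1$ and $1 - x_i = 1$. The
rules are weakening, deletion of a false constant equation, and
$$
\frac{A \vee (f=0) \qquad B \vee (g=0)}{A \vee B \vee (\alpha f + \beta g = 0)}
\qquad\qquad
\frac{A \vee (f=0)}{A \vee (gf=0)}
$$
for $\alpha, \beta \in \fp$ and $\deg g \le e$. Size is the number of symbols,
with polynomials written as sums of monomials. Working modulo $x_i^2-x_i$ is
only a convenience. These equations are derivable, and doing the reductions
explicitly costs a factor $2$ in degree and $n^{O(e)}$ in size. The system
$\rlin$ has only linear equations and omits the second displayed rule.

\medskip

An {\bf event} is a polynomial with values in $\{0,1\}$. We write $f \le g$ if
$fg = f$, and we call $f, g$ {\bf disjoint} if $fg = 0$. A sum of pairwise
disjoint events is an event, and taking such a sum does not increase the
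degree. Inside a clause an event $f$ stands for the equation $f = 1$.

By a {\bf derivation} we shall mean a sequence of clauses of events obtained
by the following steps:
\begin{enumerate}
\item[(E1)] introduce $f \vee (1-f)$;
\item[(E2)] from $A \vee f$ and $B \vee g$ infer $A \vee B \vee fg$;
\item[(E3)] from $A \vee f$ infer $A \vee g$, if $f \le g$;
\item[(E4)] delete the event $0$, or weaken.
\end{enumerate}
Its {\bf length} is the number of clauses plus the number of occurrences of
events. Its {\bf degree} is the largest degree of an event in it. A cut on $f$
and $1-f$ is (E2) followed by (E4).

We shall often carry along a {\bf side clause} $W$. A derivation of $B$ from
clauses $A_i$ gives a derivation of $W \vee B$ from the clauses $W \vee A_i$,
and the length grows by a factor $O(|W|+1)$.

\begin{lemma} \label{events}
A derivation from $F$ of length $L$ and degree $e \geq 1$ can be transformed
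into a $\rpc$ derivation of size $(L n^e)^{O(1)}$.
\end{lemma}

\prf
For (E2) use $g(f-1) + (g-1) = fg-1$. For (E3) use $(1-g)(f-1) = g-1$. The
steps (E4) are rules of $\rpc$.

For (E1) we first derive, for any polynomial $f$ of degree at most $e$, the
clause $D(f) := \bigvee_{c \in \fp}(f = c)$. For a constant it is a weakening
of $0=0$. For a monomial $Mx_i$, multiply both equations of the axiom for
$x_i$ by $M$ to get $(Mx_i = 0) \vee (Mx_i = M)$. Adding the second equation
to each equation of $D(M)$ in turn gives $D(Mx_i)$. From $D(f)$ and $D(g)$ one
gets $D(\alpha f + \beta g)$ by combining all $p^2$ pairs of equations. Hence
$D(f)$ has a derivation of size $n^{O(e)}$.

If $f$ is an event and $c \neq 0,1$, then $(f-c)(f+c-1) = c - c^2$ is a
non-zero constant. So the equation $f = c$ can be removed from $D(f)$.
\qed

A {\bf search tree} is a binary tree in which each inner node queries an
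event. The event of a node is the product of the answers, $f$ or $1-f$, on the
path to it. If the height is $t$ and the queries have degree at most $e$, then
the events of nodes have degree at most $te$.

\begin{lemma} \label{tree}
Suppose that, in such a tree, the event of every leaf is $0$ or is below some
event of a clause $A$. Then $A$ has a derivation of length $2^{O(t)} + |A|$
and degree at most $\max(te, \deg A)$.
\end{lemma}

\prf
Start with the clause $1$, obtained by (E1) and (E4). If a node with event $g$
queries $f$, replace $g$ by $gf \vee g(1-f)$ using (E1) and (E2). When only
leaves remain, apply (E3) and (E4).
\qed

\section{Embeddings and the weak pigeonhole principle}
\label{2}

Call a matrix of events {\bf injective} if the entries in each column are
pairwise disjoint. Its degree is the largest degree of an entry.

A {\bf list} is a finite sequence of events. We write ${\bf f} + {\bf g}$ for
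concatenation, $j{\bf f}$ for $j$ copies of ${\bf f}$, and $\one$ for the list
$(1)$. An {\bf embedding} ${\bf f} \rightarrow {\bf g}$ is an injective matrix
$P$ with $P_{ab} \le g_b$, together with derivations from the current
hypotheses of its {\bf row clauses}
$$
(1 - f_a) \vee \bigvee_b P_{ab}\ .
$$
If no lists are mentioned, all $f_a$ and $g_b$ are $1$, and the row clauses
are $\bigvee_b P_{ab}$. Embeddings can be concatenated, by forming a block
diagonal matrix. They can also be composed.

\begin{lemma} \label{compose}
If $P$ and $P'$ are injective, then $PP'$ is an injective matrix of events of
degree at most $\deg P + \deg P'$. If $P : {\bf f} \rightarrow {\bf g}$ and
$P' : {\bf g} \rightarrow {\bf h}$ are embeddings, then so is
$PP' : {\bf f} \rightarrow {\bf h}$. The additional derivations have length
polynomial in the dimensions, and their new events have degree at most
$\deg P + \deg P'$.
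\end{lemma}

\prf
Fix a column $c$. The events $P_{ab}P'_{bc}$, over all pairs $(a,b)$, are
pairwise disjoint. For different $b$ this holds because $P'$ is injective, and
for equal $b$ because $P$ is. So the entries $(PP')_{ac}$ are pairwise
disjoint events, and $P_{ab}P'_{bc} \le (PP')_{ac}$. For embeddings we also
have $(PP')_{ac} \le h_c$.

Now take row clause $a$ of $P$. Using (E2) and row clause $b$ of $P'$, replace
each $P_{ab}$ by the events $P_{ab}(1-g_b) = 0$ and $P_{ab}P'_{bc}$, for all
$c$. Then apply (E3) and (E4).
\qed

\begin{lemma} \label{wphp}
Let $N \geq 2$ be a power of $2$ and let $P$ be an injective $N^2 \times N$
matrix of degree at most $e$. Then the empty clause has a derivation from the
row clauses of $P$ of length $N^{O(\log N)}$ and degree at most
$e(1 + \log N)$.
\end{lemma}

\prf
We prove the following by induction on $j \le \log N$. The lemma is the case
$j = \log N$ and $G = P$.

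\medskip
\noindent
{\bf Claim:} {\em Let $G$ be an injective $N^2 \times 2^j$ matrix of degree at
most $e(1 + \log N - j)$. The row clauses of $G$ and $P$ can be refuted in
length $N^{O(j+1)}$ and degree at most $e(1+\log N)$.}
\medskip

If $j = 0$, two rows of $G$ are disjoint events, and (E2) and (E4) give the
empty clause.

Let $j > 0$. Index the rows by pairs $(t,u) \in [N]^2$ and split the columns
into halves $B_0, B_1$. Define $N \times 2^{j-1}$ matrices $H^1, \dots, H^N$
and $H$ by
$$
H^t_{ub} := G_{(t,u),b} \quad (b \in B_0)\ , \qquad
H_{tb} := \sum_{u} G_{(t,u),b} \quad (b \in B_1)\ .
$$
All of them are injective and have degree at most $\deg G$. Let $H'$ be any
one of them. From the row clauses of $H'$ and $P$ we get those of $PH'$ by
Lemma \ref{compose}, and then the empty clause by the induction hypothesis.

Let $W_t$ be row clause $t$ of $H$. By (E3), row clause $(t,u)$ of $G$ yields
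the disjunction of $W_t$ and row clause $u$ of $H^t$. The refutation for
$H' = H^t$, with side clause $W_t$, therefore derives $W_t$. Do this for all
$t$, and finish with the refutation for $H' = H$. Each step of the induction
multiplies the length by $N^{O(1)}$.
\qed

\section{From formulas to polynomials}
\label{3}

Let $\Phi$ be a set of formulas closed under subformulas, of depth at most $D$
and with all arities at most $2^m$. Let $K$ be the field with $p^\ell$
elements. A {\bf seed} is a vector $z \in K^{Dm}$, divided into consecutive
blocks $z^1, \dots, z^D \in K^m$.

If $G$ is a $K$-linear combination of events of degree at most $e$, let
$\nz{G}$ be the event that $G \neq 0$. In a basis of $K$ over $\fp$, the
coordinates $G_1, \dots, G_\ell$ of $G$ are polynomials of degree at most $e$.
Hence $\nz{G} = 1 - \prod_i (1 - G_i^{p-1})$ has degree at most $p \ell e$.

We assign to each $\varphi \in \Phi$ an event $\varphi^z$, its {\bf value}.
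Put $x_i^z := x_i$, $(\neg\varphi)^z := 1 - \varphi^z$ and
$$
MOD_{p,i}(\varphi_1, \dots, \varphi_q)^z\ :=\
1 - \Big(\sum_j \varphi_j^z - i\Big)^{p-1}\ .
$$
Let $\varphi = \bigvee_j \varphi_j$ have depth $h$, and index its disjuncts by
distinct strings $j \in \{0,1\}^m$. For $u \in K^m$ put
$$
L_\varphi(u)\ :=\ \sum_j \varphi_j^z
\prod_{i : j_i = 1} u_i \prod_{i : j_i = 0} (1 - u_i)\ ,
\qquad
\varphi^z\ :=\ \nz{L_\varphi(z^h)}\ .
$$
The function $L_\varphi$ is affine in each $u_i$. At $j \in \{0,1\}^m$ it
equals $\varphi_j^z$, or $0$ if $j$ is not an index. It depends on the seed
only through $z^1, \dots, z^{h-1}$. By induction on the depth, all events
$\varphi^z$ and $\nz{L_\varphi(u)}$ have degree at most
$$
k\ :=\ (p\ell)^D\ .
$$

Negations and counting connectives are evaluated correctly. A disjunction with
value $1$ always has a disjunct with value $1$. So the only thing that can go
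wrong is a {\bf fault}: a disjunction $\varphi$ with value $0$ that has a
disjunct $\varphi_j$ with value $1$.

We split each fault into $m$ cases. A {\bf triple} $\tau = (\varphi, j, i)$
consists of a disjunction $\varphi \in \Phi$, of depth $h$ say, an index $j$
of one of its disjuncts, and $i \in [m]$. Its {\bf coordinate} is
$\kappa(\tau) := (h-1)m + i$, the position of $z^h_i$ in $z$. Using the
hybrids
$$
u^{(i)} := (z^h_1, \dots, z^h_i, j_{i+1}, \dots, j_m)\ , \qquad 0 \le i \le m,
$$
define the {\bf error}
$$
E^z_\tau\ :=\ \nz{L_\varphi(u^{(i-1)})} \cdot
\big(1 - \nz{L_\varphi(u^{(i)})}\big)\ .
$$
It is an event of degree at most $2k$.

\begin{lemma} \label{errors}
The event $E^z_\tau$ depends only on the first $\kappa(\tau)$ coordinates of
$z$. If the first coordinate in which $z$ and $z'$ differ is $\kappa(\tau)$,
then $E^z_\tau$ and $E^{z'}_\tau$ are disjoint.
\end{lemma}

\prf
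The first statement is immediate from the definition. For the second, fix
$x \in \{0,1\}^n$. The map
$$
a \ \mapsto\ L_\varphi(z^h_1, \dots, z^h_{i-1}, a, j_{i+1}, \dots, j_m)(x)
$$
is an affine function on $K$, and it is the same for $z$ and $z'$. If both
errors held at $x$, it would have two distinct roots and be non-zero at
$a = j_i$. This is impossible.
\qed

We need two protocols for search trees. Each makes at most $m$ queries, all of
degree at most $k$.

\bigskip
\noindent
{\bf Protocol W:} Given a disjunction $\varphi$ with value $1$, find a
disjunct with value $1$.

\medskip

Start with $u = z^h$. If $L_\varphi(u) \neq 0$, then it stays non-zero under
at least one of the substitutions $u_i := 0$ and $u_i := 1$. One query finds
such a substitution. After $m$ steps $u$ is the required index.

\bigskip
\noindent
{\bf Protocol E:} Given a fault $\varphi, \varphi_j$, find an error that
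holds.

\medskip

We know that $L_\varphi(u^{(0)}) \neq 0$ and $L_\varphi(u^{(m)}) = 0$. Query
the intermediate hybrids and take the first $i$ with $L_\varphi(u^{(i)}) = 0$.

\section{From a proof to search trees}
\label{4}

Let $\pi = Z_1, \dots, Z_q$ be an $\lk$ refutation of $F$ of size $s$. For a
sequent $Z = \Gamma \rightarrow \Delta$, let $[Z]$ be the disjunction of the
formulas in $\Delta$ and the negations of the formulas in $\Gamma$. Put
$U_i := \bigvee_{j \le i} \neg [Z_j]$ for $0 \le i \le q$.

Let $\Phi$ consist of all subformulas of $U_0, \dots, U_q$, and apply Section
\ref{3} with
$$
D := d+2\ , \qquad m := \lceil \log s \rceil\ .
$$
There are at most $4s$ disjunctions in $\Phi$, so there are at most $4s^2m$
triples. Let $N$ be the least power of $2$ with $N \geq 4s^2m$. The field $K$
is arbitrary for now.

\begin{lemma} \label{search}
For every seed $z$ there is a search tree $T_z$ of height $O(m)$, with queries
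of degree at most $k$, in which every non-zero leaf event is below an error
$E^z_\tau$ or below $1 - C^z$ for a clause $C \in F$ used in $\pi$. The bound
on the height does not depend on $K$ or $d$.
\end{lemma}

\prf
We describe a procedure. Whenever it meets a fault, it runs Protocol E and
stops.

The disjunctions $U_0$ and $[Z_q]$ are empty, so they have value $0$. Query
$U_q$. If its value is $0$, we have a fault with the disjunct $\neg [Z_q]$.
Otherwise binary search finds $i$ such that $U_{i-1}$ has value $0$ and $U_i$
has value $1$. Protocol W then finds $j \le i$ such that $[Z_j]$ has value
$0$. If $j < i$, this is a fault of $U_{i-1}$. So assume that $[Z_i]$ has
value $0$. From now on any disjunct of $[Z_i]$ with value $1$ gives a fault.

Suppose first that $Z_i$ is an initial sequent.
\begin{itemize}
\item If it is $\varphi \rightarrow \varphi$, query $\varphi$. One of
$\neg\varphi$ and $\varphi$ has value $1$.

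\item If it is $\rightarrow A$ for a $MOD_p$-axiom $A$, then $A$ is built by
$O(1)$ negations and disjunctions from formulas whose values satisfy the
axiom. Query all these formulas and the intermediate ones. Either one of the
disjunctions has a fault, or $A$ has value $1$.

\item If it is $\rightarrow C$ for $C \in F$, query $C$. Value $1$ gives a
fault. On value $0$ we stop.
\end{itemize}
Suppose now that $Z_i$ is the conclusion of an inference. We find either a
fault, or a premise $Z_j$ in which the disjunct coming from the minor formula
has value $0$.
\begin{itemize}
\item For a structural rule take the premise. Here all its formulas count as
side formulas.

\item For cut, query the cut formula and choose the premise accordingly.

\item For a $\neg$ rule, the disjuncts coming from the minor and the principal
formula have the same value. Query it. Value $1$ gives a fault.

\item For $\bigvee$:right, query the principal and the minor formula. Unless
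both have value $0$, we have a fault.

\item For $\bigvee$:left, query the principal formula $\varphi$. Value $0$
gives a fault of $[Z_i]$. Otherwise Protocol W finds a disjunct of $\varphi$
with value $1$, and we take the corresponding premise.
\end{itemize}
Query $[Z_j]$. Value $0$ gives a fault of $U_{i-1}$. Otherwise Protocol W
finds a disjunct of $[Z_j]$ with value $1$. It must come from a side formula,
so it is also a disjunct of $[Z_i]$, and we have a fault.

The procedure makes one binary search, $O(1)$ calls to the protocols and
$O(1)$ other queries.
\qed

\section{From search trees to resolution}
\label{5}

\begin{theorem} \label{collapse}
There is a constant $c$, depending only on $p$, such that the following holds
for all $d$ and $s$. If a CNF $F$ has an $\lk$ refutation of size $s$, then it
has a $\rpc$ refutation with
$$
e \le (c \log s)^{d+3} \qquad \mbox{and of size at most} \qquad
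2^{(c \log s)^{d+4}}\ .
$$
\end{theorem}

\prf
Use the notation of Section \ref{4}, and take the least $\ell$ with
$|K| = p^\ell \geq N^2$. Then $\ell = O(m)$ and $k = (O(m))^{d+2}$.

For a sequence $u$ of at most $Dm$ elements of $K$ define the clause
$$
Err(u)\ :=\ \bigvee_{\tau\, :\, \kappa(\tau) \le |u|} E^u_\tau\ .
$$
This makes sense by the first part of Lemma \ref{errors}. We derive all these
clauses by downward induction on $|u|$. For the empty sequence $u$ the clause
$Err(u)$ is empty.

\medskip
\noindent
{\bf Claim 1:} {\em For every seed $z$, the clause $Err(z)$ has a derivation
from $F$ of length $s^{O(1)}$ and degree $O(mk)$.}
\medskip

Lemmas \ref{tree} and \ref{search} give $Err(z) \vee \bigvee_C (1 - C^z)$,
where $C$ ranges over the clauses of $F$ used in $\pi$. Let $l$ be a literal
of such a clause $C$. Consider the tree that queries $C^z$ and $l$, and runs
Protocol E if they form a fault. By Lemma \ref{tree} it gives
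$C^z \vee (1-l) \vee Err(z)$. Cutting these clauses against $C$ gives
$C^z \vee Err(z)$. Cuts on the events $C^z$ now give $Err(z)$.

\medskip
\noindent
{\bf Claim 2:} {\em If $|u| < Dm$, then $Err(u)$ has a derivation from the
clauses $Err(ua)$, $a \in K$, of length $N^{O(\log N)}$ and degree $O(mk)$.}
\medskip

Consider the matrix $P_{a\tau} := E^{ua}_\tau$. Its rows are indexed by $N^2$
distinct elements $a \in K$, and its columns by the triples with
$\kappa(\tau) = |u|+1$. Pad it with zero columns so that it has $N$ columns.
It is injective by Lemma \ref{errors}, and it has degree at most $2k$.

Up to the padding, $Err(ua)$ is the disjunction of $Err(u)$ and row clause $a$
of $P$. So Lemma \ref{wphp}, with side clause $Err(u)$, proves the claim.

\medskip

There are at most $2|K|^{Dm} = 2^{O(dm^2)}$ sequences $u$. We have thus
derived the empty clause in length $2^{O(dm^2)}$ and degree $O(mk)$. Apply
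Lemma \ref{events}, using $n \le s$.
\qed

Let $F^{[e]}$ be obtained from $F$ by adding, for each $I \subseteq [n]$ with
$2 \le |I| \le e$, a new variable $y_I$ and the clauses expressing
$y_I \equiv \bigwedge_{i \in I} x_i$.

\begin{corollary} \label{linear}
A $\rpc$ refutation of $F$ of size $S$ can be transformed into a $\rlin$
refutation of $F^{[2e]}$ of size $(Sn^e)^{O(1)}$. In particular, under the
hypothesis of Theorem \ref{collapse} and with $e$ as there, $F^{[2e]}$ has a
$\rlin$ refutation of size $2^{(O(\log s))^{d+4}}$.
\end{corollary}

\prf
Put $y_{\{i\}} := x_i$ and $y_\emptyset := 1$. Let $f^*$ be the linear
polynomial obtained from $f$ by replacing each monomial by the corresponding
$y_I$. Only the multiplication rule needs a simulation. By linearity it is
enough to multiply by one variable $x_i$ at a time.

The two clauses
$$
(x_i = 1) \vee (y_{I \cup \{i\}} = 0) \qquad \mbox{and} \qquad
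(x_i = 0) \vee (y_{I \cup \{i\}} = y_I)
$$
follow from defining clauses in $O(e)$ variables. So they can be derived by
exhaustive case analysis in size $2^{O(e)}$. Their linear combinations over
the monomials of $f$ are
$$
(x_i = 1) \vee ((x_i f)^* = 0) \qquad \mbox{and} \qquad
(x_i = 0) \vee ((x_i f)^* = f^*)\ .
$$
Together with $A \vee (f^* = 0)$ these yield $A \vee ((x_i f)^* = 0)$.
\qed

The simulation in the opposite direction is the standard one. Replace each
$y_I$ by its conjunction and write each linear equation with a $MOD_p$
connective. This turns a $\rlin$ refutation of $F^{[e]}$ into an
$LK_{d_0}(MOD_p)$ refutation of $F$, for an absolute constant $d_0$. Its size
is polynomial in $n$ and the original size.

\section{A reduction to measures and its converse}
\label{6}

An {\bf $r$-family} is a set $Q$ of at most $2^r$ events of degree at most
$r$, with $1 \in Q$. A {\bf splitting} in $Q$ is an equality $g = g_0 + g_1$
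where $g, g_0, g_1 \in Q$ and $g_0, g_1$ are disjoint. An event $g$ is
{\bf void} if some single clause of $F$ is false wherever $g = 1$. In
particular, $0$ is void.

An {\bf $(\epsilon, \delta)$-measure} on $Q$ is a map
$\mu : Q \rightarrow [0, \infty)$ such that:
\begin{enumerate}
\item[(M1)] $\mu(1) = 1$;
\item[(M2)] $\mu(g) = 0$ if $g$ is void;
\item[(M3)] $|\mu(g_0) + \mu(g_1) - \mu(g)| \le \epsilon\mu(g) + \delta$ for
every splitting.
\end{enumerate}
A short refutation excludes even very inaccurate measures.

\begin{lemma} \label{sound}
Let $F$ have width $w$ and an $\lk$ refutation of size $s$. Then for some
$r \le (O(w + \log s))^{d+3}$ there is an $r$-family that carries no
$(1/2, 2^{-r})$-measure.
\end{lemma}

\prf
Extend the trees $T_z$ of Lemma \ref{search} as follows. At a leaf below
$1 - C^z$, query the literals of $C$, and run Protocol E if one of them is
true. Now every leaf event is void or is below an error. The height is bounded
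by some $t = O(m+w)$ that does not depend on $K$.

Choose $\ell = O(m+w)$ such that
\begin{equation} \label{ell}
4N (3/4)^\ell\ <\ 4^{-t}/3\ .
\end{equation}
Fix $A \subseteq K$ with $|A| = 2^\ell$. Halve $A$ repeatedly, obtaining $2^i$
blocks on level $i$, for $0 \le i \le \ell$. For a triple $\tau$ and a seed
$z$, write $z[a]$ for $z$ with coordinate $\kappa(\tau)$ replaced by $a$.

The family $Q$ contains $1$ and, for all $z \in A^{Dm}$ and all triples
$\tau$:
\begin{itemize}
\item the events of the nodes of $T_z$;
\item the differences $E^z_\tau - g$, for leaf events $g \le E^z_\tau$ of
$T_z$;
\item the sums $\sum_{a \in I} E^{z[a]}_\tau$ for all blocks $I$, and their
complements.
\end{itemize}
The sums are events by Lemma \ref{errors}, and they include the errors
themselves. We have $|Q| \le 2^{O(d(m+w)^2)}$, and all degrees are $O(tk)$. So
$Q$ is an $r$-family for some $r \geq \ell$ within the stated bound. Put
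$\delta := 2^{-r}$. Then $\delta \le (3/4)^\ell \le 4^{-t}/4$. Assume that
$\mu$ is a $(1/2, \delta)$-measure on $Q$.

\medskip
\noindent
{\bf Claim 1:} {\em For every $z \in A^{Dm}$ there is $\tau$ with
$\mu(E^z_\tau) \geq 4^{-t}/3$.}
\medskip

By (M3), every inner node $g$ of $T_z$ has a child $g'$ with
$\mu(g') \geq \mu(g)/4 - \delta/2$. For this child
$\mu(g') + \delta \geq (\mu(g) + \delta)/4$. Hence some leaf event $g$ has
$\mu(g) \geq 4^{-t} - \delta > 0$. It is not void, so it is below an error
$E$. The splitting $E = g + (E-g)$ gives $\mu(g) \le \frac32 \mu(E) + \delta$,
and the claim follows.

\medskip
\noindent
{\bf Claim 2:} {\em For every $\tau$, the average of $\mu(E^z_\tau)$ over
$z \in A^{Dm}$ is at most $4(3/4)^\ell$.}
\medskip

Fix all coordinates of $z$ other than $\kappa(\tau)$. Let $M_i$ be the total
measure of the $2^i$ block sums on level $i$. By (M3),
$$
M_0 \le \tfrac32 + \delta \qquad \mbox{and} \qquad
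M_{i+1} \le \tfrac32 M_i + 2^i\delta\ .
$$
By induction $M_i \le (3/2)^{i+1} + 2^{i+1}\delta$. The average over the
remaining coordinate is therefore
$2^{-\ell}M_\ell \le \frac32 (3/4)^\ell + 2\delta \le 4(3/4)^\ell$.

\medskip

There are at most $N$ triples, so the two claims contradict (\ref{ell}).
\qed

Conversely, if there is no short refutation then accurate measures exist. The
proof combines linear programming duality, as for Sherali-Adams refutations,
with the pattern of Tarski's alternative between measures and paradoxical
decompositions.

\begin{lemma} \label{complete}
Let $r \geq 2$ be an integer, and suppose that some $r$-family $Q$ carries no
$(1/r, 2^{-r})$-measure. Then $F$ has a $\rpc$ refutation with $e = O(r^4)$
and of size $n^{O(r^4)}$.
\end{lemma}

\prf
If $1$ is void, then $F$ contains the empty clause. So assume that it is not.
We use four basic embeddings, each of degree at most $r$.
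\begin{itemize}
\item $(g) \rightarrow (g_0, g_1)$ for a splitting, given by the row
$(g_0, g_1)$. Its row clause follows from Lemma \ref{tree}.
\item $(g_0, g_1) \rightarrow (g)$ for a splitting, given by the column with
entries $g_0, g_1$.
\item $(g) \rightarrow (g')$ for $g \le g'$, given by the entry $g$.
\item The embedding of $(g)$ into the empty list, for void $g$. Its row clause
$1-g$ follows by (E3) from the clause of $F$ that $g$ falsifies.
\end{itemize}
Members of a target list may also be left unused.

\medskip
\noindent
{\bf Claim:} {\em There is a list ${\bf W}$ of $2^{O(r)}$ members of $Q$,
containing the event $1$, with an embedding
$(r+1){\bf W} \rightarrow r{\bf W}$ of degree $O(r)$.}
\medskip

Work in the real vector space with a basis vector $[g]$ for each non-void
$g \in Q$, and put $[g] := 0$ for void $g$. For a splitting $\sigma$ let
$$
u_\sigma := [g_0] + [g_1] - (1 + 1/r)[g]\ , \qquad
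v_\sigma := (1 - 1/r)[g] - [g_0] - [g_1]\ .
$$
No vector $\mu \geq 0$ satisfies $\mu(1) \geq 1$ together with all the
inequalities $\mu \cdot u_\sigma \le 2^{-r}$ and
$\mu \cdot v_\sigma \le 2^{-r}$. Otherwise $\mu/\mu(1)$ would be a measure. By
Farkas' lemma there are reals $a_\sigma, b_\sigma \geq 0$ such that
\begin{equation} \label{farkas}
\sum_\sigma (a_\sigma u_\sigma + b_\sigma v_\sigma) \geq [1]
\ \mbox{ coordinatewise, and } \
\sum_\sigma (a_\sigma + b_\sigma) < 2^r\ .
\end{equation}
Put $R := 8 \cdot 4^r$, $A_\sigma := \lfloor 2Ra_\sigma \rfloor$ and
$B_\sigma := \lfloor 2Rb_\sigma \rfloor$. Form the lists
\begin{align*}
{\bf X} &:= \sum_\sigma \big( A_\sigma (g_0, g_1) + B_\sigma (g) \big)\ ,\\
{\bf Y} &:= \sum_\sigma \big( A_\sigma (g) + B_\sigma (g_0, g_1) \big)\ ,\\
{\bf Z} &:= \sum_\sigma (A_\sigma + B_\sigma)(g)\ .
\end{align*}
The basic embeddings give ${\bf Z} \rightarrow {\bf Y}$ and
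${\bf X} \rightarrow {\bf Z}$.

Write $[{\bf X}]$ for the sum of the vectors of the members of ${\bf X}$. Then
$$
\sum_\sigma (A_\sigma u_\sigma + B_\sigma v_\sigma)
= [{\bf X}] - [{\bf Y}] - [{\bf Z}]/r\ .
$$
There are at most $4^r$ splittings, and $u_\sigma, v_\sigma$ have
$\ell_1$-norm at most $4$. So the rounding changes the sum by a vector of
$\ell_1$-norm at most $R$, and (\ref{farkas}) gives
$$
r[{\bf Y}] + [{\bf Z}] + 2rR[1]\ \le\ r[{\bf X}] + \Delta\ , \qquad
\|\Delta\|_1 \le rR\ .
$$
Thus all but at most $rR$ of the non-void members of
$r{\bf Y} + {\bf Z} + 2rR\one$ can be matched with distinct equal members of
$r{\bf X}$. Send the unmatched ones to distinct copies of $1$, and the void
ones to the empty list. This is the middle embedding in the chain
$$
(r+1)({\bf Z} + R\one)\ \rightarrow\ r{\bf Y} + {\bf Z} + 2rR\one\
\rightarrow\ r{\bf X} + rR\one\ \rightarrow\ r({\bf Z} + R\one)\ .
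$$
Take ${\bf W} := {\bf Z} + R\one$. By (\ref{farkas}) it has at most
$2R \cdot 2^r + R$ members. This proves the claim.

\medskip

By the claim, $j{\bf W} \rightarrow (j-1){\bf W}$ for all $j > r$. Put
${\bf V} := r{\bf W}$. Composing $r$ such embeddings gives
$2{\bf V} \rightarrow {\bf V}$, of degree $O(r^2)$. Concatenation then gives
$2^{i+1}{\bf V} \rightarrow 2^i{\bf V}$, of the same degree.

Let $N' = 2^{O(r)}$ be a power of $2$ that is at least the length of
${\bf V}$. With $O(r)$ further compositions we obtain an embedding
$$
N'^2\one\ \rightarrow\ N'^2{\bf V}\ \rightarrow\ {\bf V}\ \rightarrow\ N'\one
$$
of degree $O(r^3)$. Its row clauses have derivations from $F$ of degree
$O(r^3)$ and length $2^{O(r)} n^{O(1)}$. Lemmas \ref{wphp} and \ref{events}
finish the proof.
\qed

We can now state the equivalence. Quasi-polynomial means
$2^{(\log n)^{O(1)}}$.

\begin{theorem} \label{main}
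Let $F_n$ be CNFs in $n$ variables, of size $n^{O(1)}$ and width
$(\log n)^{O(1)}$. The following statements are equivalent.
\begin{enumerate}
\item For some constant $d$, the formulas $F_n$ have quasi-polynomial size
$\lk$ refutations.
\item For some $e = (\log n)^{O(1)}$, the formulas $F_n$ have quasi-polynomial
size $\rpc$ refutations.
\item For some $e = (\log n)^{O(1)}$, the formulas $F_n^{[e]}$ have
quasi-polynomial size $\rlin$ refutations.
\item For some $2 \le r \le (\log n)^{O(1)}$, there is an $r$-family with no
$(1/2, 2^{-r})$-measure for $F_n$.
\item For some $2 \le r \le (\log n)^{O(1)}$, there is an $r$-family with no
$(1/r, 2^{-r})$-measure for $F_n$.
\end{enumerate}
The first three statements are equivalent without the assumption on the width.
\end{theorem}

\prf
Theorem \ref{collapse}, Corollary \ref{linear} and the remark after it give
$1 \Rightarrow 2 \Rightarrow 3 \Rightarrow 1$. Lemma \ref{sound} gives
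$1 \Rightarrow 4$. A $(1/r, 2^{-r})$-measure is a $(1/2, 2^{-r})$-measure, so
$4 \Rightarrow 5$. Lemma \ref{complete} gives $5 \Rightarrow 2$.
\qed

The two lemmas cover exponential bounds as well. The formulas $F_n$ require
size $2^{n^{\Omega(1)}}$ in each constant depth if and only if, for some
$r = n^{\Omega(1)}$, every $r$-family carries a $(1/r, 2^{-r})$-measure. The
assumption on the width is mild, because the usual translation into a $3$-CNF
changes the depth of refutations by a constant and their size polynomially.

\bigskip

We end with the limits of these statements. The degree in Theorem
\ref{collapse} cannot be constant. The weak pigeonhole principle on a bounded
degree expander has quasi-polynomial size constant depth refutations
\cite{PWW,MPW}, and it requires linear degree in polynomial calculus
\cite{MN}. By Pang's degree-size relation \cite[Thm.1.1]{Pan} it therefore
requires exponential size in $\rpc$, for all $e$ up to a small constant
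multiple of $\log n$.

A measure can be read as a strategy for Bob. If $g$ is the product of his
earlier answers and he is asked about $f$, he chooses between $f$ and $1-f$
with odds $\mu(gf) : \mu(g(1-f))$. This strategy is adaptive. In contrast,
\cite[Thm.6.2]{Kra15} assumes a set of fixed maps $B$ from polynomials to
$\fp$ on which every shallow tree finds a violated rule only with a tiny
probability. The rules say that $B$ fixes constants, is Boolean on variables,
respects sums and products of monomials, and vanishes on the axioms. No such
set exists.

\begin{proposition} \label{simple}
Let ${\cal F}$ be a system of $n^{O(1)}$ polynomials of constant degree
$e \geq 1$, in $n^{O(1)}$ variables, with no common Boolean zero. Let $V$ be
the space of polynomials of degree at most $e+1$. For every distribution on
maps $B : V \rightarrow \fp$, some tree that queries $O(\log n)$ values of $B$
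finds a violated rule with probability at least $1/100$.
\end{proposition}

\prf
By averaging, it suffices to give a random tree that works for each fixed $B$.
The tree first tests additivity on a random pair from $V$. If this fails with
probability at least $1/100$, we are done. Otherwise, by the linearity test of
\cite{BLR}, $B$ agrees with a linear map $B'$ on at least $98\%$ of $V$.

The tree next picks a random subset sum $a$ of ${\cal F}$, and random
polynomials $f$ and $g$ of degree at most $1$ and $e$. Consider the equalities
$$
B'(1) = 1\ , \qquad B'(a) = 0\ , \qquad B'(fg) = B'(f)B'(g)\ .
$$
If they held for all choices, then on polynomials of degree at most $e$ the
map $B'$ would be evaluation at a common Boolean zero of ${\cal F}$. The
second equality is linear in $a$ and the third is bilinear in $f, g$. So one
of the three fails with probability at least $1/4$.

For each $h \in \{1, a, f, g, fg\}$ the tree tests additivity on $h$ and a
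random $\rho \in V$. If $B(h) \neq B'(h)$, this finds a violation with
probability at least $0.96$. If $B$ agrees with $B'$ on all five polynomials,
then $B$ fails the same equality as $B'$. A failure of the first is itself a
violation. A failure of the second or third leads to one by binary search
over the summands, in $O(\log n)$ queries (Protocols $M_0$ and $M_1$ of
\cite[Sec.4]{Kra15}).
\qed

The recent lower bounds \cite{Pan,Con,Tse} measure polynomials by the ranks of
multiplication maps. We do not know whether ranks suffice for every hard
formula. Theorem \ref{main} shows that approximate measures do, and it would
be interesting to construct them for random $3$-CNFs.

\end{document}
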